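\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ls}{\operatorname{L}}
\newcommand{\Cnull}{\operatorname{C_0}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[Port-Hamiltonian generators on networks]{A short proof of the classification of port-Hamiltonian generators on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47D06; Secondary 47B44, 35R02}
\keywords{Contraction semigroup, boundary system, port-Hamiltonian operator, network}

\begin{abstract}
In this article we give a short proof of the theorem of Waurick and Wegner that classifies the boundary conditions under which a port-Hamiltonian operator on a network generates a contraction semigroup. Edges may be unbounded or arbitrarily short, and the Hamiltonian and its inverse need only be locally integrable. The proof rests on two observations. First, the abstract classification of maximal dissipative extensions, once stated for subspaces, contains the range condition of the Lumer--Phillips theorem as the case of the zero subspace. Second, if the minimal operator is defined on test functions, then one line gives its adjoint on the whole network.
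\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A port-Hamiltonian equation on a network consists of one system
\[
\frac{\partial x}{\partial t}=P_1\frac{\partial}{\partial\xi}(\HH x)+P_0\HH x
\]
on each edge, together with boundary conditions that couple the edges. Here $P_1$ is an invertible Hermitian matrix, $P_0$ is skew-Hermitian and the Hamiltonian $\HH(\xi)$ is positive definite. The basic question is which boundary conditions lead to a semigroup of contractions in the energy norm. For a bounded interval see Jacob, Zwart \cite{JZ}.

\smallskip

Waurick, Wegner \cite{WW} answered this question for countable networks: the generators correspond to the contractions between two boundary spaces. Their main theorem has an abstract form \cite[Theorem 2.1]{WW}, phrased with the boundary systems of Schubert, Seifert, Voigt, Waurick \cite{SSVW}, a form for arbitrary networks \cite[Theorem 7.7]{WW}, and a form with point evaluations \cite[Theorems 6.2 and 6.7]{WW}. We prove all three. Apart from textbook facts on Hilbert spaces, adjoints and weak derivatives, we use only the Lumer--Phillips theorem.

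\smallskip

The shortest proof of the abstract part that we know is due to Arendt, Chalendar, Eymard \cite[Sections 2 and 3]{ACE}. Like \cite{WW}, it first determines the maximal dissipative extensions. It then needs a separate theorem of Phillips \cite{Ph}, the linear case of Minty's theorem, to see that $1-H$ is onto for such an extension $H$. That theorem is proved by showing that $H$ is closed, that $1-H$ has closed range, and that $H$ can be extended if this range is too small. Picard, Trostorff \cite{PT} instead verify the range condition by hand for the deficiency spaces, and Trostorff \cite{Tr} passes to general boundary systems by comparison with this case.

In our proof this second part disappears. We state the classification for neutral subspaces of $X\oplus X$ and obtain the range condition by applying it once more, to the subspace $\{0\}$. No operator has to be shown closed or closable, and no range has to be shown closed or dense.

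\smallskip

The larger saving concerns networks, where we know of no proof in this generality other than that of \cite{WW}. There the minimal operator is defined by vanishing boundary values. Its adjoint is computed on bounded intervals through results on weighted spaces, on the semi-axis through a weighted Barb\u{a}lat lemma, and on the network through a limit theorem of Picard. We define the minimal operator on test functions instead. Its adjoint is then given by the very definition of the distributional derivative, and the classification follows without any boundary values. For the form with point evaluations we add one integration by parts and one family of tent functions. The latter yields both the surjectivity of the trace map and, by duality, the trace estimate.

\smallskip

The ingredients are known, and our contribution is the route through them. Describing semidefinite subspaces by contractions is classical, see Phillips \cite{Ph}, Crandall, Phillips \cite{CP} and Azizov, Iokhvidov \cite[Chapter 1, \S8]{AI}. For operators, steps (a)--(c) in Proposition \ref{PROP} appear in \cite{ACE}, and (b) is also in \cite{WW}. We thus claim no essential gain over \cite{ACE} for the equivalence (i)$\Leftrightarrow$(ii) of Theorem \ref{ABS} taken alone. The closest precedent for using two boundary systems in one proof is \cite{Tr}. Lemma \ref{CAN} is von Neumann's decomposition, proved in the graph space in the manner of Calkin \cite{Ca}; it was turned into a boundary system in \cite{WW2}. The test vectors $\HH^{-1}\varphi$ occur in \cite[Lemma 5.3]{WW}, where they give one inclusion on the semi-axis.

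\smallskip

The article is organized as follows. Sections \ref{SEC:2}, \ref{SEC:3} and \ref{SEC:4} contain the three forms of the theorem. Section \ref{SEC:5}, on which nothing else depends, treats the abstract adjoint formula \cite[Theorem 4.15]{WW}. The network statements of \cite{WW} need two corrections as printed, one of a sign and one of a domain. We prove the corrected statements, and the examples in Section \ref{SEC:6} show that both changes are necessary.

\section{Dissipative subspaces and boundary systems}\label{SEC:2}

Let $X$ be a complex Hilbert space, with scalar product linear in the second argument. Operators are linear and are identified with their graphs in $Z:=X\oplus X$. Contractions are linear and everywhere defined. On $Z$ we consider the Hermitian form
\[
\Omega\bigl((x,y),(x',y')\bigr):=\langle x,y'\rangle+\langle y,x'\rangle,\qquad \Omega(v):=\Omega(v,v).
\]
A subspace $K\subseteq Z$ is \emph{dissipative} if $\Omega(v)\leqslant0$ for all $v\in K$. For operators this is the usual notion. For a subspace $N\subseteq Z$ we put
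\[
N^\circ:=\{v\in Z\:;\:\Omega(v,n)=0\text{ for all }n\in N\},
\]
and we call $N$ \emph{neutral} if $N\subseteq N^\circ$. A \emph{boundary system} for a neutral subspace $N$ consists of Hilbert spaces $\GG_1$, $\GG_2$ and a linear surjection $F=(F_1,F_2)\colon N^\circ\to\GG_1\oplus\GG_2$ such that
\begin{equation}\label{BS}
\Omega(v)=\|F_1v\|^2-\|F_2v\|^2\quad\text{for all }v\in N^\circ.
\end{equation}

\begin{prop}\label{PROP}
Let $F$ be a boundary system for a neutral subspace $N$. For a contraction $T\colon\GG_2\to\GG_1$ put $K_T:=\{v\in N^\circ\:;\:F_1v=TF_2v\}$.
\begin{enumerate}
\item[(i)] Every dissipative subspace $K$ with $K\supseteq N$ or $K\subseteq N^\circ$ lies in some $K_T$.
\item[(ii)] Each $K_T$ determines $T$, contains $N$, and is a maximal dissipative subspace of $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $K\supseteq N$ be dissipative, $v\in K$ and $n\in N$. For all $\lambda\in\CC$ we have
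\begin{equation}\label{SHIFT}
\Omega(v+\lambda n)=\Omega(v)+2\Re\bigl(\lambda\,\Omega(v,n)\bigr).
\end{equation}
The left-hand side is never positive, so $\Omega(v,n)=0$. Thus $K\subseteq N^\circ$.

\smallskip

(b) Let $K\subseteq N^\circ$ be dissipative. By \eqref{BS}, the map $F_2v\mapsto F_1v$, $v\in K$, is well-defined and contractive on $F_2K$. We extend it by continuity to the closure and by zero on $(F_2K)^\perp$. This gives a contraction $T$ with $K\subseteq K_T$, and (i) is proved.

\smallskip

(c) As $F$ is onto, $FK_T=\{(Tg,g)\:;\:g\in\GG_2\}$. Hence $K_T\subseteq K_{T'}$ implies $T=T'$.

\smallskip

By \eqref{BS}, $K_T$ is dissipative. Identity \eqref{SHIFT} holds for all $v\in Z$, so $K_T+N$ is dissipative as well. By (i) and (c) it equals $K_T$, that is, $N\subseteq K_T$. Every dissipative subspace containing $K_T$ therefore contains $N$, and equals $K_T$ by (i) and (c).
\end{proof}

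Now let $H_0$ be a densely defined skew-symmetric operator in $X$. The definition of the adjoint says that $(-H_0)^\circ=H_0^\star$, so $-H_0$ is neutral. By polarization, boundary systems for the subspace $-H_0$ are exactly the boundary systems \emph{for the operator} $H_0$ that occur in \cite[Theorem 2.1]{WW}. We write $F_jx$ for $F_j(x,H_0^\star x)$.

We use the Lumer--Phillips theorem \cite[Chapter 1, Theorem 4.3]{Pa} in the following form: an operator $H$ in $X$ generates a $\Cnull$-semigroup of contractions if and only if it is densely defined and dissipative and $1-H$ is onto.

\begin{thm}\label{ABS}
Let $H_0$ be densely defined and skew-symmetric and let $F$ be a boundary system for the operator $H_0$. For an operator $H$ with $H\supseteq-H_0$ or $H\subseteq H_0^\star$ the following are equivalent.
\begin{enumerate}
\item[(i)] $H$ is maximal among the dissipative operators in $X$.
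\item[(ii)] There is a contraction $T\colon\GG_2\to\GG_1$ such that $H$ is the restriction of $H_0^\star$ to
\[
\{x\in D(H_0^\star)\:;\:F_1x=TF_2x\}.
\]
\item[(iii)] $H$ generates a $\Cnull$-semigroup of contractions.
\end{enumerate}
In this case $-H_0\subseteq H\subseteq H_0^\star$ holds and $T$ is unique.
\end{thm}

\begin{proof}
(i)$\Leftrightarrow$(ii) We apply Proposition \ref{PROP} to $N=-H_0$. Each $K_T$ lies in $H_0^\star$ and hence is an operator. This gives the equivalence and the last sentence of the theorem. It also shows that (ii) holds if and only if $H$ is a maximal dissipative \emph{subspace} of $Z$.

\smallskip

(ii)$\Leftrightarrow$(iii) We apply Proposition \ref{PROP} to $N=\{0\}$. Here $N^\circ=Z$, and the bijection $(x,y)\mapsto\frac1{\sqrt2}(x+y,x-y)$ of $Z$ is a boundary system. Thus a dissipative $H$ lies in a maximal dissipative subspace
\[
K=\{(x,y)\in Z\:;\:x+y=C(x-y)\},
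\]
where $C$ is a contraction on $X$. The map $(x,y)\mapsto x-y$ is a bijection from $K$ onto $X$. So $H=K$ holds if and only if $1-H$ is onto. Consequently (ii) is equivalent to $H$ being dissipative with $1-H$ onto. Since (ii) implies $D(H)\supseteq D(H_0)$, the Lumer--Phillips theorem finishes the proof.
\end{proof}

The next lemma provides the canonical boundary system.

\begin{lem}\label{CAN}
Let $H_0$ be densely defined, closed and skew-symmetric, and put $\GG_1:=\ker(1-H_0^\star)$ and $\GG_2:=\ker(1+H_0^\star)$. Every $x\in D(H_0^\star)$ is uniquely a sum $x_0+x_1+x_2$ with $x_0\in D(H_0)$, $x_1\in\GG_1$, $x_2\in\GG_2$, and $F_jx:=\sqrt2\,x_j$ defines a boundary system for the operator $H_0$.
\end{lem}

\begin{proof}
Put $N:=-H_0$ and $J(x,y):=(y,x)$. Then $\Omega(v,w)=\langle v,Jw\rangle_Z$ and $N^\circ=(JN)^\perp$. The orthogonal complement of $N$ in $N^\circ$ is therefore $N^\circ\cap JN^\circ$. It is invariant under the self-adjoint involution $J$, so it is the orthogonal sum of the eigenspaces $\{(g,g)\:;\:g\in\GG_1\}$ and $\{(g,-g)\:;\:g\in\GG_2\}$. As $N$ is closed, the elements of $N^\circ$ are exactly the sums $v=n+(x_1,x_1)+(x_2,-x_2)$ with $n\in N$ and $x_j\in\GG_j$, and the summands are unique. Finally, $\Omega(v)=\Omega(v-n)=2\|x_1\|^2-2\|x_2\|^2$.
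\end{proof}

\section{Networks I: arbitrary edge lengths}\label{SEC:3}

Let $E$ be a countable set of edges. For $e\in E$ let $I_e=(a(e),b(e))$ with $-\infty\leqslant a(e)<b(e)\leqslant\infty$, and let $M$ be the disjoint union of these open intervals. The vertices enter only through the boundary conditions. Let $P_1=P_1^\star\in\CC^{d\times d}$ be invertible and $P_0=-P_0^\star\in\CC^{d\times d}$. Let $\HH\colon M\to\CC^{d\times d}$ be positive definite almost everywhere, with
\begin{equation}\label{LOC}
\HH,\;\HH^{-1}\in\Ls^1_{\mathrm{loc}}(M;\CC^{d\times d}).
\end{equation}
This is weaker than the assumptions of \cite[Section 6.2]{WW}. Our Hilbert space is
\[
X:=\{x\colon M\to\CC^d\:;\:\HH^{1/2}x\in\Ls^2(M;\CC^d)\},\qquad\langle x,y\rangle:=\int_Mx^\star\HH y.
\]
For $x\in X$, both $x$ and $\HH x$ are locally integrable by \eqref{LOC} and the Cauchy--Schwarz inequality. We put $\tau u:=P_1u'+P_0u$, in the sense of distributions on $M$, and define two operators in $X$ by
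\begin{align*}
Lx&:=-\tau(\HH x), & D(L)&:=\{x\in X\:;\:\tau(\HH x)\in X\},\\
A_cx&:=\tau(\HH x), & D(A_c)&:=\{\HH^{-1}\varphi\:;\:\varphi\in\operatorname{C}_c^\infty(M;\CC^d)\}.
\end{align*}
Note that $\HH^{-1}\varphi$ and $\tau\varphi$ belong to $X$ by \eqref{LOC}.

\begin{lem}\label{ADJ}
The operator $A_c$ is densely defined and skew-symmetric, and $A_c^\star=L$. The same therefore holds for its closure $A$.
\end{lem}

\begin{proof}
For $x,y\in X$ and a test function $\varphi$ we have
\[
\langle A_c\HH^{-1}\varphi,x\rangle=\int_M(\tau\varphi)^\star\HH x\quad\text{and}\quad\langle\HH^{-1}\varphi,y\rangle=\int_M\varphi^\star y.
\]
The second formula shows that $D(A_c)^\perp=\{0\}$. Since $P_1^\star=P_1$ and $P_0^\star=-P_0$, equality of the two integrals for all $\varphi$ is the definition of $y=-\tau(\HH x)$. Hence $A_c^\star=L\supseteq-A_c$.
\end{proof}

We can now prove \cite[Theorem 7.7]{WW}.

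\begin{thm}\label{NET}
Put $\GG_1:=\ker(1-L)$ and $\GG_2:=\ker(1+L)$. Then $D(L)=D(A)\dotplus\GG_1\dotplus\GG_2$. Let $F_j$ be $\sqrt2$ times the corresponding projection onto $\GG_j$, and let $H$ be a restriction of $L$ or an extension of $-A$. Then $H$ generates a $\Cnull$-semigroup of contractions if and only if there is a contraction $T\colon\GG_2\to\GG_1$, necessarily unique, such that
\begin{equation}\label{GEN}
-Hx=P_1(\HH x)'+P_0\HH x,\qquad D(H)=\{x\in D(L)\:;\:F_1x=TF_2x\}.
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{ADJ} we may apply Lemma \ref{CAN} and Theorem \ref{ABS} to $H_0=A$.
\end{proof}

For the opposite sign of $H$ one replaces $(P_1,P_0)$ by $(-P_1,-P_0)$. Here and in the next section this merely interchanges $(\GG_1,F_1)$ and $(\GG_2,F_2)$.

\section{Networks II: point evaluations}\label{SEC:4}

In this section we assume, as in \cite[Proposition 5.7 and Section 6]{WW}, that for each $e\in E$
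\begin{equation}\label{EDGE}
\HH\text{ is bounded on }I_e\text{ and }\HH^{-1}\text{ is bounded on bounded subsets of }I_e.
\end{equation}
The bounds may depend on $e$. Let $\partial M$ be the disjoint union of the sets $\partial I_e$ of finite endpoints, and put $\nu_p:=1$ at left and $\nu_p:=-1$ at right endpoints $p$. For $p\in\partial I_e$ and a width $\mu>0$ of at most half the length of $I_e$, the \emph{tent function} $\theta_p$ equals $\max\{0,1-|\xi-p|/\mu\}$ on $I_e$ and zero on the other edges.

The second part of the next lemma shows that $A$ is the minimal operator used in \cite{WW}.

\begin{lem}\label{GREEN}
Let $x,y\in D(L)$. Then $u:=\HH x$ and $v:=\HH y$ extend continuously to the finite endpoints of each edge, and
\begin{equation}\label{IBP}
\beta(x,y):=\langle x,Ly\rangle+\langle Lx,y\rangle=\sum_{e\in E}\Bigl(\sum_{p\in\partial I_e}\nu_p\,u(p)^\star P_1v(p)\Bigr).
\end{equation}
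Moreover, $D(A)=\{x\in D(L)\:;\:\HH x|_{\partial M}=0\}$.
\end{lem}

\begin{proof}
By \eqref{EDGE} we have $u\in\Ls^2(I_e)$, and $u'=-P_1^{-1}(Lx+P_0u)$ is square integrable on bounded subintervals of $I_e$. The same holds for $v$. This gives the continuous extensions. The function $f:=u^\star P_1v$ is integrable on $I_e$, and
\[
f'=u^\star\tau v+(\tau u)^\star v=-x^\star\HH Ly-(Lx)^\star\HH y
\]
is integrable on $M$. So $f$ has a limit at each infinite end of $I_e$, and this limit is zero. Integrating $-f'$ over $M$ gives \eqref{IBP}.

Since $A=L^\star$ and $A\subseteq-L$, the space $D(A)$ consists of those $x\in D(L)$ with $\beta(x,y)=0$ for all $y\in D(L)$. By \eqref{IBP} this holds if $u|_{\partial M}=0$. For the converse take $y=\HH^{-1}\theta_p\zeta$ with $\zeta\in\CC^d$.
\end{proof}

Write $P_1=S^\star\diag(\Lambda,-\Theta)S$ with $S$ unitary and $\Lambda$, $\Theta$ positive diagonal matrices of sizes $n_+$, $n_-$. We equip $\CC^{n_+}$ and $\CC^{n_-}$ with the scalar products $\langle\cdot,\Lambda\,\cdot\rangle$ and $\langle\cdot,\Theta\,\cdot\rangle$ and denote by $\pr_\pm$ the coordinate projections of $\CC^d$ onto these spaces. Then
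\begin{equation}\label{DIAG}
\zeta^\star P_1\zeta=\|\pr_+S\zeta\|^2-\|\pr_-S\zeta\|^2\quad\text{for }\zeta\in\CC^d.
\end{equation}
Let $E_\ell$ and $E_r$ be the sets of edges with a finite left, respectively right, endpoint. We now put
\[
\GG_1:=\ell^2(E_\ell;\CC^{n_+})\oplus\ell^2(E_r;\CC^{n_-}),\qquad\GG_2:=\ell^2(E_\ell;\CC^{n_-})\oplus\ell^2(E_r;\CC^{n_+}),
\]
and, for $x\in D(L)$ and $u=\HH x$,
\[
F_1x:=\begin{bmatrix}(\pr_+Su(a(e)))_{e\in E_\ell}\\(\pr_-Su(b(e)))_{e\in E_r}\end{bmatrix},\qquad
F_2x:=\begin{bmatrix}(\pr_-Su(a(e)))_{e\in E_\ell}\\(\pr_+Su(b(e)))_{e\in E_r}\end{bmatrix}.
\]

The following theorem covers both the semi-axis \cite[Theorem 6.2]{WW} and networks with uniform bounds \cite[Theorem 6.7]{WW}.

\begin{thm}\label{TRACE}
In addition to \eqref{EDGE}, assume that there are $\mu,c>0$ such that all edges have length at least $2\mu$ and $c\leqslant\HH\leqslant1/c$ holds almost everywhere within distance $\mu$ of the finite endpoints. Let $H$ be a restriction of $L$ or an extension of $-A$. Then $H$ generates a $\Cnull$-semigroup of contractions if and only if \eqref{GEN} holds, with the maps $F_j$ just defined, for a contraction $T\colon\GG_2\to\GG_1$.
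\end{thm}

\begin{proof}
For $g\in\ell^2(\partial M;\CC^d)$ put $Rg:=\HH^{-1}\sum_p\theta_pg_p$, with tents of width $\mu$. The tents do not overlap, so $Rg\in D(L)$ and
\[
\|Rg\|+\|LRg\|\leqslant\kappa\|g\|,\qquad\kappa:=(\mu/c)^{1/2}\bigl(1+\|P_1\|/\mu+\|P_0\|\bigr).
\]
Let $x\in D(L)$ and $u=\HH x$. For finitely supported $g$, formula \eqref{IBP} yields
\[
\Bigl|\sum_p\nu_p\,g_p^\star P_1u(p)\Bigr|=|\beta(Rg,x)|\leqslant\kappa\|g\|\bigl(\|x\|+\|Lx\|\bigr).
\]
Hence $x\mapsto\HH x|_{\partial M}$ maps $D(L)$ into $\ell^2(\partial M;\CC^d)$. It is onto, since $R$ is a right inverse. Up to the isomorphism of $\ell^2(\partial M;\CC^d)$ with $\GG_1\oplus\GG_2$ that applies $S$ and sorts the coordinates, this map is $F=(F_1,F_2)$. By \eqref{IBP} and \eqref{DIAG} we have $\beta(x,x)=\|F_1x\|^2-\|F_2x\|^2$. So $F$ is a boundary system for the operator $A$, and Theorem \ref{ABS} applies.
\end{proof}

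\section{Adjoints in weighted spaces}\label{SEC:5}

We have not used the theory of weights in \cite[Section 4]{WW}. Since its adjoint formula is singled out there as a key result, we add a short proof. It has the same test vectors as the original, but needs no adjoints of restricted operators.

Let $\HH$ be a \emph{locally finite weight} in a Hilbert space $X$. This means that $\HH$ is self-adjoint and has a core $\bigcup_nX_n$, where $X_1\subseteq X_2\subseteq\cdots$ are closed invariant subspaces such that each $\HH_n:=\HH|_{X_n}$ is bounded and satisfies $\HH_n\geqslant c_n>0$. Let $X_\HH$ be the completion of $\bigcup_nX_n$ for $\langle\cdot,\cdot\rangle_\HH:=\langle\cdot,\HH\,\cdot\rangle$.

By symmetry and invariance, the orthogonal projections $\Pi_n$ of $X$ onto $X_n$ satisfy $\Pi_n\HH\subseteq\HH\Pi_n$. They therefore induce the orthogonal projections of $X_\HH$ onto $X_n$, and they tend strongly to the identity in both spaces. We identify $x\in X$ with the limit of $(\Pi_nx)_n$ in $X_\HH$ whenever it exists, as it does for $x\in D(\HH)$. This identification preserves every $\Pi_nx$ and so is injective. For an operator $B$ in $X$, the operator $B\HH$ in $X_\HH$ has the domain $\{x\in D(\HH)\:;\:\HH x\in D(B),\ B\HH x\in X_\HH\}$.

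\begin{thm}
Let $H$ be densely defined in $X$ with $\Pi_nH\subseteq H\Pi_n$ for all $n$. Then $H\HH$ is densely defined and $(H\HH)^\star=\overline{H^\star\HH}$ holds in $X_\HH$, where $H^\star$ is the adjoint in $X$.
\end{thm}

\begin{proof}
For $w\in D(H)$, the operator $H\HH$ maps $\HH_n^{-1}\Pi_nw$ to $\Pi_nHw$. The vectors $\HH_n^{-1}\Pi_nw$ are dense in $X_n$, so $H\HH$ is densely defined.

\smallskip

``$\subseteq$'' Let $(y,z)\in(H\HH)^\star$. Testing with these vectors gives $\langle Hw,\HH\Pi_ny\rangle=\langle w,\Pi_nz\rangle$ for all $w\in D(H)$. Hence $(\Pi_ny,\Pi_nz)\in H^\star\HH$, and we let $n\to\infty$.

\smallskip

``$\supseteq$'' For $x\in D(H\HH)$ and $y\in D(H^\star\HH)$ we have
\[
\langle\Pi_nH\HH x,y\rangle_\HH=\langle H\Pi_n\HH x,\HH y\rangle=\langle\Pi_n\HH x,H^\star\HH y\rangle=\langle\Pi_nx,H^\star\HH y\rangle_\HH.
\]
We let $n\to\infty$ and use that $(H\HH)^\star$ is closed.
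\end{proof}

\section{Examples}\label{SEC:6}

We finish with the two points in which \eqref{GEN} differs from the printed statements of \cite{WW}. The first is the sign. Ours is that of \cite[Theorem 6.2]{WW}, whereas \cite[Theorems 6.7 and 7.7]{WW} pair the condition $F_1x=TF_2x$ with the operator $x\mapsto+\tau(\HH x)$.

\begin{ex}\textbf{(The sign)}
Let $M=(0,1)$, $d=1$, $P_1=\HH=1$, $P_0=0$ and $T=0$. With the maps of Section \ref{SEC:4} the boundary condition is $x(0)=0$, so $2\Re\langle x,x'\rangle=|x(1)|^2$. With the maps of Section \ref{SEC:3} the domain contains $x(\xi)=e^\xi$, for which $x'=x$. In neither case is $x\mapsto x'$ dissipative.
\end{ex}

The second point is that the printed domains carry the condition $(\HH x)'\in X$, where we have only $\tau(\HH x)\in X$, as in \cite[Theorem 6.4]{WW}. The two conditions agree if $\HH$ and $\HH^{-1}$ are bounded on $M$, as they are in \cite[Theorem 6.7]{WW}. In general, whenever the restriction of $-\tau\HH$ to a printed domain generates a contraction semigroup, it lies in the operator \eqref{GEN} and equals it by maximality. So nothing is lost by the change. The next two examples show that \cite[Theorems 7.7 and 6.2]{WW} require it.

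\begin{ex}\textbf{(Growing Hamiltonians)}
Let $d=1$, $P_1=1$, $P_0=\mathrm{i}$, and $\HH=n$ on $I_n=(0,n)$ for $n\geqslant1$. Fix $0\neq\varphi\in\operatorname{C}_c^\infty(0,1)$ and put $u_n(\xi):=n^{-1}e^{-\mathrm{i}\xi}\varphi(\xi/n)$ on $I_n$. Then
\[
\|\HH^{-1}u_n\|_X=n^{-1}\|\varphi\|_{\Ls^2},\qquad\|\tau u_n\|_X=n^{-1}\|\varphi'\|_{\Ls^2},\qquad\|u_n\|_X=\|\varphi\|_{\Ls^2}.
\]
With $u=(u_n)_n$ we get $x:=\HH^{-1}u\in D(A)$, but $(\HH x)'=\tau u-\mathrm{i}u\notin X$. By Theorem \ref{ABS}, every restriction of $L$ that generates a contraction semigroup has $x$ in its domain.
\end{ex}

\begin{ex}\textbf{(A degenerate string)}
Let $M=(0,\infty)$, $P_1=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$, $P_0=0$ and $\HH(\xi)=\diag(1,e^{-\xi})$. Define $x$ by $\HH x=(0,w)$ with $w(\xi)=e^{-\xi}\sin(e^\xi-1)$. Then $x\in X$ and $w(0)=0$, and $w'$ is bounded but not square integrable. Hence $(\HH x)'=(0,w')\in X$, while $\tau(\HH x)=(w',0)\notin X$. The printed domain is thus not mapped into $X$.
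\end{ex}

\end{document}
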